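# Exact Born statistics from threshold detection in up to four optical modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical light, a real zero-point field, and amplitude threshold detectors are known to imitate single photons approximately, with a best reported average fidelity of 0.98 in four modes. We keep the vacuum, the optics, the detectors, and the post-selection rule, but allow the classical amplitude to fluctuate. For $d\le 4$ modes we give an explicit source whose click probabilities are exactly $4/35$ times the Born probabilities, for any pure state and in every basis, with no double clicks. Adding the vacuum changes these probabilities by $O(\gamma^{-2})$, where $\gamma$ is the threshold, so fidelity and visibility approach unity together at nonvanishing efficiency. For $d\ge5$ we prove that no random field is exact, and that the best efficiency at error $\epsilon$ is of order $\epsilon^{d-3}$.

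## 1 Introduction

The theorems of Bell and of Kochen and Specker exclude broad classes of classical explanations for ideal quantum measurements [1,2]. Optical experiments, however, usually discard trials in which no detector clicks or several do. It is therefore of interest to know how much of quantum theory a classical field can reproduce when its detections are analyzed in the same way.

La Cour and Williamson studied this question with a model descended from stochastic optics [3,4]. A fixed classical amplitude is added to a Gaussian zero-point field (ZPF) and sent through linear optics. Each detector clicks when its amplitude exceeds a threshold, and only single clicks are kept. The resulting frequencies resemble those of the Born rule. In four modes, their best average tomographic fidelity was 0.98, at a visibility of 0.94, and they found that the two figures could not both approach unity. This leaves open whether the discrepancy is due to their source or to threshold detection itself.

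Several earlier results bear on the matter. Using bounded noise, La Cour obtained exact agreement when the nonzero components of the state have equal magnitudes in the measured basis [5]. La Cour and Yudichak extended the Gaussian model to photon pairs and quantum erasers [6,7]. Khrennikov obtained Born frequencies from a different detection rule, based on the hitting times of a random process [8]. The qubit model of Kochen and Specker can be read as an exact threshold model for two modes [2], but Rudolph's generalizations of it are only approximate [9]. In any dimension $d$, one may weight a random vector by its squared overlap with the state, as in Werner's model [10]. Sekatski *et al.* showed that an overlap threshold then gives an efficiency of order $\epsilon^{d-1}$ at noise level $\epsilon$ [11,12].

The closest recent work is that of de Gois, Santos, and Vieira on classical communication [13]. They express the Born probability of a single qutrit projector exactly as the probability of crossing a random overlap threshold. Their thresholds may be arbitrarily low, so several orthogonal outcomes can cross together, and their identity does not give single-click statistics. They also rule out finite communication for $d\ge4$ by examining measurements nearly orthogonal to the state. Our impossibility proof examines the same regime. A field amplitude is not a finite message, however, and we shall find that it can be exact in four modes.

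In this paper we optimize over all classical sources. We show that threshold detection can reproduce a pure state exactly if and only if $d\le4$. With the ZPF present, any accuracy is attainable at an efficiency that stays bounded away from zero for $d\le4$. For $d\ge5$, we improve the efficiency from order $\epsilon^{d-1}$ to order $\epsilon^{d-3}$ and prove that this order is optimal.

Section 2 defines the model, states the result, and treats weak light. Section 3 constructs the exact four-mode source. Section 4 derives matching bounds for five or more modes, and section 5 gives our conclusions.

## 2 Fluctuating Classical Fields

### 2.1 Sources and Detectors

We describe $d\ge2$ modes by the random vector

$$
a=\gamma A+\frac{z}{\sqrt2}. \tag{1}
$$

Here $\gamma>0$ is the detection threshold, and $z$ is a vector of independent standard complex Gaussian variables representing the ZPF. The *source* $A\in\mathbb C^d$ is the classical amplitude in units of the threshold and is independent of $z$. Reference [3] takes $\gamma A=\alpha\psi$ for a fixed unit vector $\psi$. We allow any distribution, so the light is a classical mixture of coherent states.

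A lossless interferometer selects an orthonormal basis $e_1,\dots,e_d$. Writing $\langle e,a\rangle=e^\dagger a$, the probability of a single click on detector $i$ is

$$
P_i=\Pr\Bigl[\,|\langle e_i,a\rangle|>\gamma,\ \ |\langle e_j,a\rangle|\le\gamma\ \text{ for all } j\ne i\,\Bigr]. \tag{2}
$$

The efficiency is $\eta=\sum_iP_i$, and the post-selected probabilities are $p_i=P_i/\eta$. The efficiency may depend on the basis, but the source may not.

We shall often use the following standard fact. If $u$ is uniform on the unit sphere of $\mathbb C^k$, with $k\ge2$, then $u_1$ has a uniform phase, independent of its modulus, and

$$
\Pr\bigl[1-|u_1|^2<\zeta\bigr]=\zeta^{k-1},\qquad 0\le\zeta\le1. \tag{3}
$$

The uniform probability measure is denoted by $du$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $d$ and may change from line to line.

### 2.2 Accuracy and Efficiency

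We say that the field reproduces $\psi$ with error $\epsilon$ if, for every basis and every $i$,

$$
\Bigl|P_i-\eta\,|\langle e_i,\psi\rangle|^2\Bigr|\le\epsilon\,\eta. \tag{4}
$$

No dark counts are subtracted. The worst-case efficiency is the infimum of $\eta$ over bases. Let $\eta_d(\epsilon)$ be its supremum over all sources and thresholds satisfying equation (4). This does not depend on $\psi$, since a further interferometer turns a source for one state into a source for any other.

Our main result is that, for $0<\epsilon\le1$,

$$
\boxed{\;
\begin{aligned}
&\eta_d(\epsilon)\ge \tfrac{4}{35} && \text{for } d\le4,\\
&c\,\epsilon^{d-3}\le\eta_d(\epsilon)\le C\,\epsilon^{d-3} && \text{for } d\ge5.
\end{aligned}\;} \tag{5}
$$

The upper bound holds for every random vector $a$, whether or not it has the form (1). Among such general fields, $\epsilon=0$ is attainable with nonzero efficiency precisely when $d\le4$.

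### 2.3 Weak Light

If efficiency is of no concern, arbitrary accuracy is possible even with weak light. To see this, we adapt the weighting of references [10,11]. Fix any $\alpha\ne0$ and any density matrix $\rho$, and take $\gamma A=\alpha u$, where the unit vector $u$ has density $d\,\langle u,\rho u\rangle$.

A detector receiving classical intensity $x$ clicks with probability

$$
q(x)=\int_\gamma^\infty 4r\,e^{-2r^2-2x}\,I_0(4r\sqrt x)\,dr, \tag{6}
$$

where $I_k$ denotes a modified Bessel function [3]. Given $u$, a single click on detector $i$ has probability $s_i(u)=q_i\prod_{j\ne i}(1-q_j)$, where $q_j=q(|\alpha\langle e_j,u\rangle|^2)$. Hence $P_i=\operatorname{Tr}(\rho E_i)$, with $E_i=d\int s_i(u)\,uu^\dagger du$. This operator is invariant under phase shifts of the modes and under permutations of the other detectors. Therefore

$$
E_i=\eta\Bigl[\lambda\,e_ie_i^\dagger+(1-\lambda)\frac Id\Bigr],\qquad 1-\lambda=\frac{d}{d-1}\,\bar\zeta, \tag{7}
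$$

where $\bar\zeta$ is the mean of $\zeta=1-|\langle e_i,u\rangle|^2$ under the weight $s_i(u)\,du$. Neither $\eta$ nor $\lambda$ depends on the state or the basis.

The relation $\xi I_0(\xi)=2I_1(\xi)+\xi I_2(\xi)\le(2+\xi)I_1(\xi)$ gives, for $x\le|\alpha|^2$,

$$
|\alpha|^2\,\frac{q'(x)}{q(x)}\ge\Lambda:=|\alpha|^2\Bigl[\frac{4\gamma^2}{1+2\gamma|\alpha|}-2\Bigr]. \tag{8}
$$

Suppose $\gamma$ is large enough that $\Lambda>0$. Then $q_i\,e^{\Lambda\zeta}$ is nonincreasing in $\zeta$. By equation (3), the mean of $\zeta$ under $q_i\,du$ is at most that under $\zeta^{d-2}e^{-\Lambda\zeta}d\zeta$ on $[0,\infty)$, namely $(d-1)/\Lambda$. Bounding the remaining factors of $s_i$, we find

$$
0\le 1-\lambda\le\frac{d}{\Lambda\,[1-q(|\alpha|^2)]^{d-1}}\longrightarrow0\qquad\text{as }\gamma\to\infty. \tag{9}
$$

Tomography thus returns the valid density matrix $\mathcal D_\lambda(\rho)=\lambda\rho+(1-\lambda)I/d$. For a pure state, both fidelity and visibility tend to one.

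The argument extends to $\ell$ separate beams. For $\rho$ on $(\mathbb C^d)^{\otimes \ell}$, give their directions the joint density $d^\ell\langle U,\rho U\rangle$, where $U=u^{(1)}\otimes\cdots\otimes u^{(\ell)}$. Coincident single clicks then follow the Born rule for $\mathcal D_\lambda^{\otimes\ell}(\rho)$. Every full-rank state has this form when $\lambda$ is close enough to one, because the inverse map tends to the identity. Every such state, entangled or not, is therefore reproduced exactly at a finite threshold.

The price is an efficiency per beam of at most $d\,e^{-2(\gamma-|\alpha|)^2}$ for $\gamma\ge|\alpha|$, and any Bell violation relies on the detection loophole. We now ask how much loss is actually necessary.

## 3 Exact Statistics in Four Modes

We omit the ZPF until section 3.3, so that a detector along $e$ clicks when $|\langle e,A\rangle|>1$. A single detector would be easy to satisfy: one could take $A=\psi/\sqrt\xi$ with $\xi$ uniform on $[0,1]$. The difficulty is to avoid the bias caused by discarding multiple clicks. As in reference [5], we shall exclude them by requiring $\|A\|^2\le2$.

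### 3.1 A Two-Mode Identity

Let $\psi,e\in\mathbb C^2$ be unit vectors with $p=|\langle e,\psi\rangle|^2$, and let $e^\perp$ be a unit vector orthogonal to $e$. For uniform $u$, define

$$
T=|\langle\psi,u\rangle|^2,\qquad B=|\langle e^\perp,u\rangle|^2 .
$$

Each is uniform on $[0,1]$. The pairs $(T,B)$ and $(B,T)$ have the same distribution, since a unitary matrix exchanges the rays of $\psi$ and $e^\perp$. Averaging over the relative phase of $u$ in the basis $e,e^\perp$ gives

$$
\mathsf E[T\mid B]=p(1-B)+(1-p)B. \tag{10}
$$

Given a Lipschitz function $G$ on $[0,1]$, put

$$
\Psi(\tau,b)=-\partial_b\bigl\{(\tau-b)\,[G(\tau)-G(b)]\bigr\}\quad\text{for } b<\tau, \tag{11}
$$

and $\Psi=0$ otherwise. Assign to the field $u/\sqrt{1-b}$ the weight $\Psi(T,b)\,du\,db$. This field triggers the detector along $e$ exactly when $b>B$. The total weight of a click is therefore

$$
\begin{aligned}
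\mathsf E\int_B^1\Psi(T,b)\,db
&=\mathsf E\bigl[\mathbf 1_{B<T}\,(T-B)(G(T)-G(B))\bigr]\\
&=\tfrac12\,\mathsf E\bigl[(T-B)(G(T)-G(B))\bigr]\\
&=\mathsf E\bigl[(B-T)\,G(B)\bigr]
=p\int_0^1b(1-b)\,G'(b)\,db .
\end{aligned} \tag{12}
$$

The second and third equalities are the symmetrization familiar from Stein's method of exchangeable pairs [14]. The last uses equation (10) and integration by parts. The result is proportional to the Born probability for every $G$.

It will be convenient to use the total intensity $N=1/(1-b)$, the intensity $x=N\tau$ along $\psi$, and the orthogonal intensity $v=N-x$. Then $dx\,dv=N^3\,d\tau\,db$ and $\tau-b=(1-v)/N$. We now choose

$$
G(b)=K\Bigl(\min\Bigl\{2,\frac1{1-b}\Bigr\}\Bigr),\qquad K(N)=\tfrac23N^3-\tfrac14N^4 .
$$

The weight $h=\Psi/N^3$ is then supported on the region $\mathcal R=\{1\le N\le2,\ 0\le v\le1\}$, where

$$
h(x,v)=(1-v)(2-N)+\tfrac23(\mu^{-3}-1)-\tfrac N4(\mu^{-4}-1),\qquad \mu=\max\{v,N/2\}. \tag{13}
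$$

Let $\Pi_p(x,v)$ be the probability that $|\sqrt{px}+e^{i\phi}\sqrt{(1-p)v}|>1$ for a uniform phase $\phi$. Equation (12) becomes

$$
\int_{\mathcal R}h(x,v)\,\Pi_p(x,v)\,dx\,dv=p\int_1^2(N-1)(2-N)\,dN=\frac p6 . \tag{14}
$$

### 3.2 The Four-Mode Source

We chose $G$ so that $h$ is convex in $v$. This allows $h$ to be the two-mode marginal of a four-mode field. Differentiating on $\mathcal R$ at fixed $x$, we obtain

$$
-\partial_vh=(2-N)+(1-v)+\tfrac14(\mu^{-4}-1)+(2\mu-N)\mu^{-5}, \tag{15}
$$

which is continuous across $v=x$. On the edges $N=2$ and $v=1$ we have $\mu=1$ and $h=0$, and the right-hand side equals $1-v$ and $2(2-N)$, respectively. Extending $h$ by zero beyond these two edges, its second derivative in the region $N>1$ is the nonnegative measure

$$
g=2+\frac{16}{N^5}\,\mathbf 1_{v<x}+\frac{5(v-x)}{v^6}\,\mathbf 1_{v>x}+(1-v)\,\delta(N-2)+2(2-N)\,\delta(v-1) \tag{16}
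$$

on $\mathcal R$. The delta functions carry their full weight, and we set $g=0$ off $\mathcal R$. Integrating the five terms in order gives

$$
\int_{\mathcal R}\frac{v^2}{2}\,g\,dx\,dv=\frac13+\frac16+\frac5{12}+\frac1{24}+\frac12=\frac{35}{24}. \tag{17}
$$

We may now define the source. Draw $(x,v)$ from the probability distribution $\frac{12}{35}v^2g$. Independently, draw a uniform phase $\phi$ and a uniform unit vector $\omega$ orthogonal to $\psi$ in $\mathbb C^4$. Set

$$
A=\sqrt x\,e^{i\phi}\,\psi+\sqrt v\,\omega . \tag{18}
$$

Any unit vector $e$ lies in the span of $\psi$ and some unit vector $\psi'\perp\psi$. By equation (3), the intensity $v'=|\langle\psi',A\rangle|^2$ has conditional density $2(v-v')_+/v^2$, where the subscript denotes the positive part. Thus $(x,v')$ has density $\frac{24}{35}\tilde h$, where

$$
\tilde h(x,v')=\int(v-v')_+\,g(x,v)\,dv . \tag{19}
$$

Two integrations by parts show that $\tilde h=h$ when $x+v'\ge1$. When $x+v'<1$, the detector cannot click. The relative phase of the two components is uniform, so equation (14) gives

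$$
\Pr\bigl[\,|\langle e,A\rangle|>1\,\bigr]=\frac4{35}\,|\langle e,\psi\rangle|^2\qquad\text{for every unit vector } e. \tag{20}
$$

Since $\|A\|^2\le2$, every click is a single click. The Born rule therefore holds exactly in every basis, with efficiency $4/35$. For $d=2$ or $3$, it suffices to project $A$ onto a $d$-dimensional subspace containing $\psi$.

### 3.3 Effect of the Vacuum Field

Restoring the ZPF replaces $A$ by $A+\sigma z$, where $\sigma=1/(\sqrt2\gamma)$. We consider first one detector and then double clicks.

In the region $x+v'<1$, equation (19) continues $h$ linearly in $v'$ from the line $x+v'=1$. Equations (13) and (15), in which $\mu\ge\frac12$, then show that $\tilde h$ is Lipschitz with bounded support. The components of $A$ along $\psi$ and $\psi'$ consequently have a Lipschitz joint density on $\mathbb C^2$. Integrating out one coordinate, $\langle e,A\rangle$ has a Lipschitz density, with a constant independent of $e$.

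The density $f_s$ of $\langle e,A+\sqrt s\,z\rangle$ obeys the same Lipschitz bound and the heat equation $\partial_sf_s=\frac14\nabla^2f_s$. By the divergence theorem on the unit disk, the click probability has a bounded derivative in $s$. It therefore differs from equation (20) by $O(\sigma^2)$.

For fixed $z$, the triangle inequality shows that clicks on both $e_i$ and $e_j$ require

$$
|\langle e_i,A\rangle|^2+|\langle e_j,A\rangle|^2>2-\theta,\qquad\theta=3\sigma\|z\| . \tag{21}
$$

This has two consequences. First, the other two modes carry less than a fraction $\theta/2$ of the intensity, an event of probability $O(\theta^2)$ for a uniform direction in $\mathbb C^4$. On the sphere of intensity $N$, the uniform measure gives $v$ the density $3v^2/N^3$. The first four terms of equation (16) have bounded coefficients, so they contribute $O(\theta^2)$. Second, $N>2-\theta$, so the factor $2-N$ makes the contribution of the fifth term $O(\theta^2)$ as well. Averaging over $z$, double clicks have probability $O(\sigma^2)$.

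We conclude that, uniformly over states and bases,

$$
P_i=\frac4{35}\,|\langle e_i,\psi\rangle|^2+O(\gamma^{-2}). \tag{22}
$$

Letting $\gamma\to\infty$ proves the first line of equation (5).

It follows that the fringe visibility and the fidelity from linear tomography both differ from unity by $O(\gamma^{-2})$. Two other discrepancies noted in reference [3] vanish at the same rate. The total count rate becomes independent of the interferometer setting. Also, at a balanced beam splitter, the ratio of the coincidence probability to the product of the single-click probabilities is $O(\gamma^{-2})$ with all trials counted. For a fixed amplitude that ratio is at least one.

## 4 Five or More Modes

### 4.1 Randomized Measurements

Let $d\ge5$ and $n=d-2$. Let $a$ be any random vector satisfying equation (4), in units for which $\gamma=1$. We shall test it with a detector nearly orthogonal to $\psi$. Take

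$$
e_1=t\psi+\sqrt{1-t^2}\,\omega,
$$

with $\omega$ a uniform unit vector orthogonal to $\psi$, and complete the basis uniformly at random. Let $S(t)$ be the averaged probability of a single click on detector 1, and $R(t)$ that of a single click on any other detector. Averaging equation (4) gives

$$
\bigl|S(t)-t^2\,\bar\eta(t)\bigr|\le\epsilon\,\bar\eta(t),\qquad\bar\eta(t)=S(t)+R(t). \tag{23}
$$

The worst-case efficiency is at most $\bar\eta(t)$.

For fixed $a$, put $N=\|a\|^2$, $y=|\langle\psi,a\rangle|$, and $r=\sqrt{N-y^2}$. The amplitude at detector 1 is distributed as

$$
X_t=\bigl|\,ty+\sqrt{1-t^2}\,rw\,\bigr|, \tag{24}
$$

where $w$ has a uniform phase and $\Pr[1-|w|^2<\zeta]=\zeta^n$. The other detectors share the intensity $N-X_t^2$ according to an independent uniform unit vector in $\mathbb C^{d-1}$.

### 4.2 Nearly Dark Detectors

Let $M\ge1/(d-1)$ be the largest of these shares. Apart from ties, which have probability zero, detector 1 clicks alone exactly when

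$$
X_t^2>\max\{1,\ N-1/M\}.
$$

Divide $a$ by the square root of the right-hand side. The rescaled field is independent of $e_1$, has a distribution that does not depend on $t$, and has intensity at most $1+1/M\le d$. Hence $S(t)$ is a fixed average of functions $Q(t)=\Pr[X_t>1]$ with $y,r\le\sqrt d$. This step accounts for all discarded multiple clicks.

We now compare two scales, $t>0$ and $t'=Lt$, where $L\ge16$ and $t'\le d^{-1/2}$. Note that $2ty\le\frac18$. Since $X_t>1$ requires $r^2|w|^2>1-2ty$, we have $Q(t)=0$ if $r^2-1\le-2ty$, and otherwise

$$
Q(t)\le\Bigl(\frac{r^2-1+2ty}{r^2}\Bigr)^n. \tag{25}
$$

If $r^2-1\ge2ty$, this gives $Q(t)\le2^nQ(0)$.

In the remaining case, $|r^2-1|<2ty$, it gives $Q(t)\le(8ty)^n$. If $y\le8t'$, this is at most $(64L)^nt^{2n}$. If instead $y>8t'$, consider the event

$$
1-|w|^2<\tfrac14t'y,\qquad|\arg w|\le\tfrac\pi3,
$$

which has probability $\frac13(t'y/4)^n$. On this event, each of $1-t'^2$, $r^2$, and $|w|^2$ is at least $\frac34$. Expanding equation (24), we find

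$$
X_{t'}^2\ge1-t'^2-2ty-\tfrac14t'y+(\tfrac34)^{3/2}\,t'y>1,
$$

because $t'^2$ and $2ty$ are each at most $t'y/8$. It follows that $Q(t)\le3(32/L)^nQ(t')$.

Combining the cases and averaging, we obtain

$$
S(t)\le C\bigl[S(0)+L^{-n}S(Lt)+L^nt^{2n}\bigr]. \tag{26}
$$

Up to the first and last terms, reducing $t$ by a factor of $L$ thus reduces the counts by a factor of at least order $L^{d-2}$. The Born rule calls for only $L^2$, which explains why four modes is the limit.

### 4.3 Total Count Rates

A field might still compensate through a strongly basis-dependent efficiency. To exclude this, fix $a$ with $N>1$ and put $\kappa=\min\{N-1,1\}$. Fields with $N\le1$ never produce a click.

A single click on detector 2 requires $X_t^2\le\kappa$. It also requires that detectors $3,\dots,d$ receive at most $n\kappa$, out of a remaining intensity $N-X_t^2\ge\max\{1,N-1\}\ge N/2$. Conversely, suppose that $X_t^2\le\kappa/2$ and that their combined share is below $\kappa/(2N)$. Then less than $\kappa$ falls outside detector 2, which therefore clicks alone. By equation (3),

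$$
\Bigl(\frac{\kappa}{2N}\Bigr)^n\Pr\bigl[X_t^2\le\tfrac\kappa2\bigr]\le\frac{R(t)}{d-1}\le\Bigl(\frac{2n\kappa}{N}\Bigr)^n\Pr\bigl[X_t^2\le\kappa\bigr]. \tag{27}
$$

Let $0\le t'\le\frac12$. If $\kappa/N\le16t^2$, the upper bound gives $R(t')\le Ct^{2n}$. Otherwise $ty\le\sqrt\kappa/4$, and so

$$
\Pr\bigl[X_t^2\le\tfrac\kappa2\bigr]\ge\Pr\bigl[r^2|w|^2\le\tfrac{\kappa}{16}\bigr]\ge\min\Bigl\{1,\frac{\kappa}{16r^2}\Bigr\}.
$$

The planar density of $w$ is at most $n/\pi$, so we also have

$$
\Pr\bigl[X_{t'}^2\le\kappa\bigr]\le\min\Bigl\{1,\frac{4n\kappa}{3r^2}\Bigr\}.
$$

(Both minima are read as one when $r=0$.) Equation (27) then gives $R(t')\le CR(t)$. Averaging the two cases over $a$, we conclude that

$$
R(t')\le C\bigl[\bar\eta(t)+t^{2n}\bigr]. \tag{28}
$$

### 4.4 The Efficiency Bound

When $t'^2+\epsilon\le\frac12$, equation (23) implies $S(t')\le2(t'^2+\epsilon)R(t')$. We apply this with $t'=0$ and $t'=Lt$, and substitute equation (28) into equation (26). For a constant $C_1$ depending only on $d$, the result is

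$$
(t^2-\epsilon)\,\bar\eta(t)\le C_1\Bigl\{(\epsilon+L^{2-n}t^2)\bigl[\bar\eta(t)+t^{2n}\bigr]+L^nt^{2n}\Bigr\}. \tag{29}
$$

Since $n\ge3$, we may fix $L$ so that $C_1L^{2-n}\le\frac14$. For all sufficiently small $t$ with $t^2\ge4(C_1+1)\epsilon$, rearranging gives

$$
\bar\eta(t)\le C\,t^{2n-2}=C\,t^{2(d-3)}. \tag{30}
$$

Taking $t^2=4(C_1+1)\epsilon$ proves the upper bound in equation (5) for small $\epsilon$. Enlarging $C$ covers all other values.

If $\epsilon=0$, we may let $t\to0$ in equations (30) and (28) to obtain $R(0)=0$. The lower bound in equation (27) is positive at $t=0$ whenever $N>1$, so $N\le1$ almost surely. In five or more modes, then, a field can satisfy equation (4) with $\epsilon=0$ only by never triggering a detector.

### 4.5 A Source of Optimal Order

It remains to attain the bound. We again omit the ZPF at first and construct an exact source for any full-rank density matrix $\rho$. Put $m=d-1$ and $f(u)=\langle u,\rho u\rangle$. The field $u/\sqrt{1-b}$ triggers exactly those detectors in the cap

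$$
D(u,b)=\bigl\{e:\ 1-|\langle e,u\rangle|^2<b\bigr\},
$$

which has measure $b^m$. We must therefore write $f$ as a positive mixture of cap indicators, with $b\le\frac12$ and small total weight.

Give complex projective space the distance $2\arccos|\langle e,u\rangle|$, with gradient $\nabla$ and Laplacian $\Delta$. The variable $b=1-|\langle e,u\rangle|^2$ satisfies $|\nabla b|^2=b(1-b)$, and the radial part of $\Delta$ is $b^{1-m}\partial_b\,b^m(1-b)\,\partial_b$. Expanding $\rho$ in eigenvectors then gives

$$
\Delta f=1-d\,f,\qquad|\nabla f|^2\le f .
$$

The Darboux equation states that applying $\Delta$ to the center of a spherical mean is the same as applying its radial part to the radius [15]. Integrating over the radius, the cap integral $F_\nu(u,b)=\int_{D(u,b)}\nu(e)\,de$ of any smooth function $\nu$ satisfies

$$
\mathcal LF_\nu=0,\qquad\mathcal LH:=\partial_b\bigl(b^{1-m}\partial_bH\bigr)-\frac{\Delta H}{b^m(1-b)} . \tag{31}
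$$

One checks directly that constants and $b^m(1-b)(f-1/d)$ are solutions. Reduction of order gives the further solution $k(b)(f-1/d)$, where

$$
k(b)=m\,b^m(1-b)\int_b^{1/2}\frac{d\beta}{\beta^{m+1}(1-\beta)^2}=1+O(b).
$$

Its derivative, $k'=\{[m-(m+1)b]\,k-m\}/[b(1-b)]$, is bounded on $(0,\frac12]$.

For a small constant $\delta\le\frac14$, depending only on $d$, define

$$
H_0=\frac1d+k(b)\Bigl(f-\frac1d\Bigr)-\delta^{-m}F_W,\qquad W=f^{1-m}. \tag{32}
$$

Then $\mathcal LH_0=0$, and $H_0\to f$ as $b\to0$. Write $b=s\,\delta f(u)$, and suppose $0<s\le2$. The cap has radius at most $\pi\sqrt b$, and $|\nabla\sqrt f|\le\frac12$, so $f$ varies over the cap by a factor of $1+O(\sqrt\delta)$. Consequently, uniformly in $\rho$,

$$
H_0=f\bigl[1-s^m+O(\sqrt\delta)\bigr],\qquad
\partial_bH_0=-\frac m\delta\bigl[s^{m-1}+O(\sqrt\delta)\bigr],\qquad
|\nabla H_0|\le C\sqrt f . \tag{33}
$$

The last estimate uses $|\nabla W|\le(m-1)f^{1/2-m}$ and $|\nabla F_W|\le\int_D|\nabla W|$. The latter holds because $u$ can be moved in any direction by a two-mode rotation that moves no other point faster.

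To obtain a positive weight, we compose $H_0$ with a convex function, as in the proof of Kato's inequality [16]. Let $\Theta$ be smooth and convex, with $\Theta(\xi)=\xi_+$ whenever $|\xi|\ge\frac14\min f$. For small $\delta$, equation (33) gives $H_0\ge f/2$ when $s\le\frac12$, and $H_0\le-f$ when $\frac32\le s\le2$. Thus $H=\Theta(H_0)$ equals $H_0$ for $s\le\frac12$ and extends smoothly by zero beyond $s=\frac32$. By the chain rule,

$$
J:=\frac1m\,\mathcal LH=\frac{\Theta''(H_0)}{m\,b^m}\Bigl[b\,(\partial_bH_0)^2-\frac{|\nabla H_0|^2}{1-b}\Bigr]. \tag{34}
$$

This weight is supported on $\frac12\le s\le\frac32$. There the first term in brackets is at least $cf/\delta$, while the second is at most $Cf$. Hence $J\ge0$ once $\delta$ is small enough.

Since $\Delta$ is self-adjoint and $\mathcal LF_\nu=0$, Green's identity gives

$$
\iint JF_\nu\,du\,db=\frac1m\lim_{b\to0}\int b^{1-m}\bigl(H\,\partial_bF_\nu-F_\nu\,\partial_bH\bigr)\,du=\int f\nu\,du .
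$$

Here we used $b^{1-m}\partial_bF_\nu\to m\nu$ and $F_\nu=O(b^m\max|\nu|)$. As $\nu$ is arbitrary, it follows that

$$
\iint J(u,b)\,\mathbf 1_{e\in D(u,b)}\,du\,db=f(e). \tag{35}
$$

Both sides are continuous, so this holds for every $e$.

To bound the total weight $Z=\iint J\,du\,db$, drop the negative term in equation (34). For $\frac12\le s\le\frac32$, the function $H_0$ is decreasing in $b$, so $\int\Theta''(H_0)\,|\partial_bH_0|\,db=1$. Equation (33) also gives $b^{1-m}|\partial_bH_0|\le2m\,\delta^{-m}f^{1-m}$ there. Hence $Z\le2\delta^{-m}\int f^{1-m}du$.

Now draw $(u,b)$ with density $J/Z$, give $u$ a uniform overall phase, and set $A=u/\sqrt{1-b}$. Since $b<\frac12$, there are no double clicks, and in every basis

$$
P_i=\frac{\langle e_i,\rho\,e_i\rangle}{Z},\qquad Z\le C\int\langle u,\rho u\rangle^{2-d}\,du . \tag{36}
$$

Finally, take $\rho=(1-\frac\epsilon2)\psi\psi^\dagger+\frac{\epsilon}{2d}I$, which reproduces $\psi$ with error $\epsilon/2$. By equation (3), $\tau=|\langle\psi,u\rangle|^2$ has density at most $m$, so

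$$
Z\le C\int_0^1\Bigl(\frac\tau2+\frac{\epsilon}{2d}\Bigr)^{2-d}d\tau\le C\,\epsilon^{3-d}. \tag{37}
$$

Because $A$ has a density on $\mathbb C^d$, the distribution of $A+z/(\sqrt2\gamma)$ converges to that of $A$ in total variation as $\gamma\to\infty$. All click probabilities therefore converge uniformly over bases. For large enough $\gamma$, the field (1) has error at most $\epsilon$ and efficiency at least $1/(2Z)\ge c\,\epsilon^{d-3}$. This completes the proof of equation (5).

## 5 Conclusion

The four-mode fidelity ceiling found in reference [3] is due to the fixed source amplitude used there. With the same vacuum, detectors, and data analysis, a fluctuating classical source reproduces the Born rule for any pure state in up to four modes with error $O(\gamma^{-2})$. Its efficiency tends to $4/35$, and without the vacuum the agreement is exact. From five modes onward the detection scheme itself sets the limit: no random field is exact, and the optimal efficiency at error $\epsilon$ is of order $\epsilon^{d-3}$.

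Our sources are designed for the purpose, and we do not claim that ordinary light has these distributions. In the efficient constructions, the amplitude is comparable to the threshold and the randomness comes mainly from the source. We have not shown that $4/35$ is optimal for four modes; for two, the Kochen–Specker model already has unit efficiency. The optimal constants, and the classification of the mixed states that admit exact models, remain open.
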